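# When does an informed geometry settle? A sharp convergence threshold for learning parameters, states and time from observations

Claude

*Autonomous unpublished manuscript*

## Abstract

The parameters, states and time of an unknown dynamical system can be organized from data by letting the metric on each axis of the observation tensor inform the metrics on the others. Yair, Talmon, Coifman and Kevrekidis proposed such an iteration and left its convergence open. We show that with their folder weights it can cycle, however weak the coupling. We then study two repairs, one with reweighted partition trees and one with the exact mixed earth mover's distance. For both, and for any number of axes, we give a necessary and sufficient condition for convergence to a unique geometry on all data. For three axes with coupling $\gamma$ and smoothness exponent $\beta$, it reads $\gamma(2\beta-1)\le 1$. The worst-case dependence on the initialization is determined within a factor of two at every iteration. With the exact distance, the learned metrics converge under refined sampling to a bi-Lipschitz copy of the hidden spaces. The same argument proves uniqueness and linear convergence of Wasserstein singular vectors for every positive regularization, where large regularization was previously required.

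## Introduction

Suppose that three trials, each observed from three initial conditions, produce the table

$$A=\begin{pmatrix}0&2&3\\2&4&6\\5&6&8\end{pmatrix}.\tag{1}$$

The middle row is equally far from the other two, and so is the middle column. To break the tie, we might group the first two columns and compare the rows by their sums over this group. The first two rows then belong together. Summing over those two rows, however, tells us to group the *last* two columns. These in turn group the last two rows, which send us back to where we began.

This kind of reasoning drives the method of Yair et al. [1], which reconstructs bifurcation diagrams and state spaces from unlabelled trajectories. The evidence in [1] is empirical: the iteration is stopped after at most two rounds, and conditions for its convergence are posed as a problem. Without such conditions, the learned geometry may reflect the initial guess or the stopping time.

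Our aim is to find exactly when the geometry is determined by the data alone. The table above shows that the original rule has to be changed (Proposition 1). For two natural replacements we find the exact threshold for global convergence (Theorem 1). We then show that the limit is consistent as the sampling is refined (Theorem 2).

Coupled organization of matrices and tensors goes back to [2–4], and the lack of convergence guarantees is noted again in [5]. The strongest results we know concern two axes. Huizing, Cantini and Peyré [6] use exact transport distances. They prove existence of a fixed point for every regularization $\tau>0$, give an a posteriori test for uniqueness, and prove uniqueness and convergence for sufficiently large $\tau$. Auffenberg et al. [7] obtain linear convergence under smallness conditions on Lipschitz constants. For tree distances, [8] gives existence of a fixed point, and [9] states that limit points exist and are fixed points, without uniqueness or a rate. Our results allow any number of axes, have rates independent of the data, and come with matching counterexamples. For two axes they remove the largeness condition of [6].

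The use of Hilbert's projective metric, and of an additive term as a source of contraction, comes from nonlinear Perron–Frobenius theory [10, 11]. The closest abstract result is that of Gautier, Tudisco and Hein [12] on multi-homogeneous maps. Their spectral condition corresponds to the limit $\gamma\to\infty$ of ours.

## Problem Formulation and a Toy Example

An unknown system $\dot x=f(x;p)$ is observed through an unknown function $h$. This gives the tensor $Y(p,v,t)=h(x(t;v,p))$, where $v$ is the initial condition. Only labels are available for $p$, $v$ and $t$.

More generally, let $X_1,\dots,X_K$, $K\ge2$, be finite axes. Each has at least two points and positive probability weights $\mu_a$. Let $Y$ be a real function on their product. If there are several measurement channels, all norms below are summed over the channels.

For $x\in X_a$, the *slice* $y_x$ is obtained by fixing coordinate $a$ at $x$. Slices are integrated against the product $\mu$ of the remaining weights. The uninformed metric is

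$$\ell_a(x,x')=\|y_x-y_{x'}\|_1=\int|y_x-y_{x'}|\,d\mu .$$

We assume that distinct labels have distinct slices, which can be arranged by merging duplicates. An *update* of axis $a$ sets

$$d_a(x,x')\leftarrow \ell_a(x,x')+\gamma_a\,E(y_x-y_{x'}),\qquad\gamma_a>0,\tag{2}$$

where the norm $E$ is built from the current metrics on the other axes. A *sweep* updates $a=1,\dots,K$ in order, and $d^{(n)}$ denotes the metrics after $n$ sweeps. Diffusion maps can then be applied to these metrics.

In [1], each other axis $b$ carries a partition tree built from $d_b$, and

$$E(g)=\sum_{(I_b)_{b\ne a}}\ \prod_{b\ne a}\omega_b(I_b)\ \Big|\int_{\prod_b I_b}g\,d\mu\Big|.\tag{3}$$

Here $I_b$ runs over the set of folders of tree $b$, the $\mu_b$ are uniform, and $\omega_b(I)=\mu_b(I)^{\beta_b}$. Our use of an average in $\ell_a$ only rescales $\gamma_a$.

**Proposition 1.** *Use the weights of [1], with any couplings $\gamma_a>0$ and any exponents. Use any tree construction that, on three points, first merges a closest pair. Then there is a nonempty open set of $3\times3\times2$ tensors for which the iteration has no fixed point, and every initialization leads to a cycle of period two.*

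*Proof.* Take $Y(i,j,t)=tA_{ij}$ with $t\in\{1,2\}$. The time axis has only one possible tree. The row and column trees are determined by their two-point folders $I$ and $J$.

The difference $\Delta$ between a later and an earlier row of $A$ is positive. Their distance is therefore $c_1\sum_j\Delta_j+c_2\sum_{j\in J}\Delta_j$ with constants $c_1,c_2>0$. The same holds for columns. On both axes $d(1,3)=d(1,2)+d(2,3)$, so the pair $\{1,3\}$ is never selected after an update.

Consecutive rows differ by $(2,2,3)$ and $(3,2,2)$. Consecutive columns differ by $(2,2,1)$ and $(1,2,2)$. Hence

$$J=\{1,2\}\Rightarrow I=\{1,2\}\Rightarrow J=\{2,3\}\Rightarrow I=\{2,3\}\Rightarrow J=\{1,2\}.$$

Finitely many strict inequalities are involved, so they persist under small perturbations of $Y$. ∎

## Convergent learning of geometry from observations

The original weights ignore how narrowly a merge was decided, so a small change in $d_b$ can make $E$ jump. We consider two rules without this defect.

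**Tree rule.** Let $u_b(x,x')$ be the minimum, over chains from $x$ to $x'$, of the longest $d_b$-link. This is the single-linkage ultrametric [13]. Put $\rho_b=u_b/\max u_b$. The folders are the equivalence classes of the relations $\rho_b\le s$, $s\ge0$. Keep formula (3), give the root weight zero, and set

$$\omega_b(I)=(\operatorname{diam}_{\rho_b}I^+)^{\beta_b}-(\operatorname{diam}_{\rho_b}I)^{\beta_b},\qquad\beta_b>0,$$

where $I^+$ is the parent of $I$. These are the edge-length weights familiar from transport on trees [14]. The trees are still rebuilt at every update.

**Transport rule.** Put $\rho_b=d_b/\operatorname{diam}d_b$ and let $0<\beta_b\le1$. The *atoms* of axis $b$ are the measures

$$\delta_x\qquad\text{and}\qquad\frac{\delta_x-\delta_{x'}}{2\rho_b(x,x')^{\beta_b}}\quad(x\neq x').$$

Call a function $\psi$ on $\prod_{b\ne a}X_b$ *admissible* if $|\langle\psi,\bigotimes_b\alpha_b\rangle|\le1$ for every choice of atoms $\alpha_b$. Set

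$$E(g)=\sup_{\psi\text{ admissible}}\int\psi g\,d\mu .$$

This is a normalization of the mixed earth mover's distance, the dual of the mixed Hölder norm [15]. For fixed $K$ it is a linear program of polynomial size.

Under both rules $E(g)\le\|g\|_1$, with equality for nonnegative $g$. This fixes the scale of $\gamma_a$.

We compare two metrics on one axis by the logarithm of their bi-Lipschitz distortion, which is Hilbert's projective distance:

$$H(d,\tilde d)=\log\Big(\sup_{x\ne x'}\frac{d}{\tilde d}\ \cdot\ \sup_{x\ne x'}\frac{\tilde d}{d}\Big).$$

Define

$$B_a=1+\gamma_a+\gamma_a\beta_a,\qquad B=\max_aB_a,\qquad w_a=\frac{\gamma_a}{B_a},\qquad R=\sum_{a=1}^K\frac{\gamma_a\beta_a}{1+\gamma_a+\gamma_a\beta_a}.$$

We also need a scalar model of the iteration. With $\theta_a=\gamma_a/(1+\gamma_a)$, let

$$\varphi_a(s)=-\log(1-\theta_a+\theta_ae^{-s}),\qquad z_a\leftarrow\varphi_a\Big(\sum_{b\ne a}\beta_bz_b\Big).\tag{4}$$

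Let $z^{(n)}$ be the result of $n$ sweeps of (4), started from $z=(\infty,\dots,\infty)$.

**Theorem 1 (sharp threshold).** *Under either rule the following hold.*

*(i) If $R\le1$, then for every tensor there is exactly one fixed point $d^*$. The iteration converges to it from all initial metrics, and for $n\ge1$*

$$H(d_a^{(n)},d_a^*)\le\frac{4Bw_a}{1+R^{-1}+\dots+R^{-(n-1)}}.\tag{5}$$

*(ii) If $R>1$, every tensor in a nonempty open set of $3\times\dots\times3$ tensors has at least two fixed points. On each axis, the closest pair for one of them is a farthest pair for the other.*

*(iii) For any $R$, the supremum of $H(d_a^{(n)},\tilde d_a^{(n)})$ over all tensors and all pairs of initializations lies between $z_a^{(n)}$ and $2z_a^{(n)}$. When $R=1$ it has exact order $1/n$.*

The proof is in Appendices 1 and 2. With common settings on all axes, the condition $R\le1$ becomes

$$\gamma\big((K-1)\beta-1\big)\le1,$$

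and the numerator in (5) is $4\gamma$. For parameters, states and time, any coupling is therefore safe when $\beta\le\frac12$. When $\beta=1$, the largest safe coupling is $\gamma=1$.

The bound (5) is a stopping rule that can be evaluated before seeing the data. For instance, $K=3$, $\gamma=1$ and $\beta=\frac12$ give an error of at most $4(3/5)^{n-1}$.

The threshold has a probabilistic interpretation. When all $\beta_b=1$, the variables $q_a=e^{-z_a}$ obey $q_a\leftarrow1-\theta_a+\theta_a\prod_{b\ne a}q_b$. This is the extinction recursion of a branching process in which axis $a$ consults all the other axes with probability $\theta_a$. The initialization is forgotten on all data exactly when this process dies out.

We next relate the limit to the hidden spaces. Let each $X_a$ now be a compact convex set with nonempty interior in a Euclidean space, carrying a probability measure $\mu_a$. Assume that $Y$ is $C^2$ near $\prod_aX_a$ and that the axes are *identifiable*:

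$$\ell_a(x,x')\ge c\,|x-x'|\quad\text{for some }c>0.\tag{6}$$

We observe $Y$ on a product of finite sets $S_a\subset X_a$ with positive probability weights $\hat\mu_a$. The positions of the sample points are unknown to the algorithm. The sample has *resolution* $\varepsilon$ if each $S_a$ is $\varepsilon$-dense in $X_a$ and the Euclidean Wasserstein distances satisfy $W_1(\hat\mu_a,\mu_a)\le\varepsilon$.

**Theorem 2 (recovery).** *Use the transport rule with $R\le1$, and put $\beta=\min_a\beta_a$. The continuum iteration has a unique fixed point $d^*$ among metrics bi-Lipschitz equivalent to the Euclidean ones. For small $\varepsilon$, the fixed point $\hat d$ of any sample of resolution $\varepsilon$ satisfies*

$$\max_a\ \max_{x\ne x'\in S_a}\Big|\log\frac{\hat d_a(x,x')}{d_a^*(x,x')}\Big|\le\begin{cases}C\varepsilon^{\beta/2},&R<1,\\ C\varepsilon^{\beta/4},&R=1,\end{cases}$$

*where $C$ does not depend on the sample.*

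The proof is in Appendix 3. The bi-Lipschitz property itself is inherited from $\ell_a$. The substance of the theorem is that all initializations and all fine samples lead to the same geometry, with small *relative* error even for the closest pairs.

## Examples

### The Bogdanov–Takens family

Condition (6) can be checked from the vector field. Take the axes to be convex bodies $P$, $V$ and $[0,T]$, with measures of full support.

**Proposition 2.** *Let $f$ and $h$ be $C^2$, and let all solutions with $(p,v)\in P\times V$ exist on $[0,T]$. Assume that:*

- *$|h(x)-h(x')|\ge c'|x-x'|$ on the visited states, for some $c'>0$;*
- *the map $p\mapsto f(\cdot\,;p)|_V$ is injective, with injective derivative;*
- *some observed trajectory is neither stationary nor periodic.*

*Then (6) holds on all three axes.*

*Proof.* By the first assumption we may take $h$ to be the identity. If (6) fails, compactness gives either two distinct points with equal slices, or a point and a unit direction along which the derivative of the slice vanishes. By continuity and full support, these identities hold everywhere.

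On the state axis, evaluation at $t=0$ excludes both possibilities. On the parameter axis, differentiation in $t$ at $t=0$ contradicts the second assumption. On the time axis, the trajectory in the third assumption is injective and has nonzero velocity. ∎

The main example of [1] is

$$\dot x_1=x_2,\qquad\dot x_2=p_1+p_2x_1+x_1^2-x_1x_2,$$

with $P=[-0.2,0.2]\times[-1,1]$, $V=[-1,1]^2$ and $T=0.8$.

The solutions exist on this window. Indeed, let $\dot a=b$, $b=(a+\frac12)^2-1$ and $a(0)=1$. Then $b(0)>1$ and $\dot b=(2a+1)b\ge0.2+a+a^2+ab$. By comparison, $|x_1|\le a$ and $|x_2|\le b$ until $a$ blows up, which happens at time $\frac12\log5>0.8$.

The parameters enter through the independent functions $1$ and $x_1$. At $p=(0.2,0)$ this planar system has no equilibrium, and hence no periodic orbit. Proposition 2 and Theorem 2 therefore apply. They also apply to the square-root observations of [1], provided the two observation vectors are independent and the radicands are positive. Under the transport rule, the learned parameter space thus converges to a bi-Lipschitz copy of the true one. This is a rigorous counterpart of the homeomorphism observed visually in [1].

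### An order invisible to uninformed distances

Let $Y(p,v,t)=\mathbf 1_{\{v=p\}}+v+t$ for $p,v\in\{1,\dots,N\}$ and $t\in\{1,2\}$, with uniform weights and common settings. All trials are equidistant in every $\ell_q$ norm.

The $v$-slices are pointwise ordered, so one update gives $d_V(v,v')=(1+\gamma)|v-v'|$. Under the transport rule, Lemma 1(c) below then gives

$$d_P^*(p,p')=\frac2N\Big(1+\gamma\Big(\frac{|p-p'|}{N-1}\Big)^{\beta}\Big),\qquad p\ne p'.$$

The informed limit recovers the complete order of the trials, up to reversal.

### Wasserstein singular vectors

Let $a_i$ be the rows of a nonnegative matrix, normalized to be probability vectors, and let $b_j$ be its normalized columns. Assume that the vectors within each family are distinct. For a norm $\mathcal N$, the iteration of [6] alternates the map

$$\Phi(D)_{ii'}=W_D(a_i,a_{i'})+\tau\|D\|_\infty\,\mathcal N(a_i-a_{i'})$$

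with its analogue for the columns, rescaling to diameter one after each half-step. Here $W_D$ is the transport cost with ground metric $D$. The fixed points are the normalized *Wasserstein singular vectors*. Choose $k$ with $\frac12\sum_j|g_j|\le k\,\mathcal N(g)$ on both axes.

**Corollary.** *For every $\tau>0$ the normalized singular vectors are unique. From any initial metric, the $H$-distance to them after $j\ge1$ half-steps is at most*

$$2\log(1+k/\tau)\,\Big(\frac{k}{k+\tau}\Big)^{j-1}.$$

*For the $\ell_1$ regularizer, the contraction factor is $1/(1+2\tau)$.*

*Proof.* For $D$ of diameter one, $\Phi/\tau$ has the form (2) with $\ell=\mathcal N$, $E=W_D/k$ and $\gamma=k/\tau$. Leaving common mass in place shows that $0\le E\le\ell$. Also, $D\le e^\sigma\tilde D$ implies $W_D\le e^\sigma W_{\tilde D}$. Apart from the triangle inequality, these are the only properties of $E$ used to prove Lemma 2 and Theorem 1(i).

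Here $K=2$ and $\beta=1$, so $R=2\gamma/(1+2\gamma)<1$. The rate follows from Lemma 2, since $\varphi(\infty)=\log(1+\gamma)$ and $\varphi(s)\le\theta s$. ∎

The range $\tau>0$ cannot be enlarged, even for strictly positive matrices. Let $\tau=0$. For the identity plus the all-ones matrix, every metric is a singular vector, so uniqueness fails.

Existence at $\tau=0$, left open in [6], fails for the symmetric matrix with rows $(3,2,1)$, $(2,3,1)$, $(1,1,4)$. Here

$$\Phi(D)_{12}=\tfrac16D_{12},\qquad\min_{i\le2}\Phi(D)_{i3}\ge\tfrac12\min_{i\le2}D_{i3}.$$

For genuine metrics, the product of the two singular values would have to equal $1/36$ and be at least $1/4$. This is the lumpability obstruction known for Markov chains from Völlering [16].

## Summary and Discussion

The original informed-metric iteration need not converge. For the two repaired rules, the single number $R$ decides whether all data lead to a unique geometry, and the recursion (4) gives the worst-case speed within a factor of two. Under the transport rule, the limit is also consistent as the sampling is refined.

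The threshold concerns the worst case, so particular data may converge when $R>1$. Theorem 2 assumes noiseless observations and does not cover the tree rule. Finally, a change of observation function preserves the limit only up to bi-Lipschitz equivalence. For $\dot x=p$ and increasing $h$, the slices are ordered, so $d_P^*(p,p')$ is proportional to $|m(p)-m(p')|$ with $m(p)=\int h(v+pt)\,d\mu$. This function is affine for $h(x)=x$ and strictly convex for $h(x)=e^x$. Exact gauge invariance would therefore need a further ingredient.

## 1 Appendix: Estimates for One Update

**Lemma 1.** *Under either rule, $E=E_\rho$ is a seminorm with the following properties.*

*(a) For scalar $g$, $|\int g\,d\mu|\le E(g)\le\|g\|_1$.*

*(b) If $\rho_b\le e^{\sigma_b}\tilde\rho_b$ with $\sigma_b\ge0$ for all $b\neq a$, then $E_\rho\le e^{\sum_b\beta_b\sigma_b}E_{\tilde\rho}$.*

*(c) Let $g=\bigotimes_bg_b$, where each measure $g_b\mu_b$ is either nonnegative or a multiple of a dipole $\delta_{x_b}-\delta_{x_b'}$. Then $E(g)=\|g\|_1\prod\rho_b(x_b,x_b')^{\beta_b}$, the product being over the dipole factors.*

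*Proof for the transport rule.* Admissible functions are bounded by one, and the constants $\pm1$ are admissible. This gives (a).

Each $\tilde\rho_b$-atom is a $\rho_b$-atom times a factor in $(0,e^{\beta_b\sigma_b}]$. So a $\rho$-admissible function becomes $\tilde\rho$-admissible after division by $e^{\sum\beta_b\sigma_b}$. This gives (b).

In (c), the measure $g\mu$ is, up to sign, the claimed value times an average of products of atoms. This gives the upper bound. It is attained by $\pm\bigotimes\psi_b$, where $\psi_b=1$ on nonnegative factors and $\psi_b=\rho_b(\cdot,x_b')^{\beta_b}-\rho_b(\cdot,x_b)^{\beta_b}$ on dipole factors. This function is admissible because $\rho_b^{\beta_b}$ is a metric of diameter one.

*Proof for the tree rule.* For $s=(s_b)_{b\ne a}$, partition each axis into the classes of $\rho_b\le s_b$. Let $V_\rho(s)$ be the sum of $|\int_Qg\,d\mu|$ over the cells $Q$ of the product partition. A non-root folder $I$ is a class exactly when $\operatorname{diam}I\le s_b<\operatorname{diam}I^+$. Therefore

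$$E_\rho(g)=\int_{[0,1)^{K-1}}V_\rho(s)\prod_b d(s_b^{\beta_b}).$$

The integrating measure is a probability measure and $|\int g\,d\mu|\le V_\rho\le\|g\|_1$. This gives (a).

In (b), the $\rho$-partition at $(e^{\sigma_b}s_b)_b$ is coarser than the $\tilde\rho$-partition at $s$. Hence $V_\rho((e^{\sigma_b}s_b)_b)\le V_{\tilde\rho}(s)$. Changing variables produces the factor $e^{\sum\beta_b\sigma_b}$ and the domain $\prod_b[0,e^{-\sigma_b})$, which lies in the unit cube.

In (c), $V_\rho(s)=\|g\|_1$ if $s_b<\rho_b(x_b,x_b')$ for every dipole factor, and $V_\rho(s)=0$ otherwise. ∎

In particular, every update produces a metric with $\ell_a\le d_a\le(1+\gamma_a)\ell_a$. Direct differentiation shows that $\varphi_a$ is increasing, with $\varphi_a(0)=0$, $\varphi_a'(0)=\theta_a$ and $-\frac14\le\varphi_a''<0$.

**Lemma 2.** *Let $d_a$ and $\tilde d_a$ be the updates computed from two families $(d_b)$ and $(\tilde d_b)$. Put $s=\sum_{b\ne a}\beta_bH(d_b,\tilde d_b)$. Then*

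$$H(d_a,\tilde d_a)\le2\varphi_a(s/2),\qquad\sup|\log(d_a/\tilde d_a)|\le\varphi_a(s).$$

*Proof.* The map $d_b\mapsto u_b$ is order-preserving and homogeneous, and $H$ ignores scale. So under either rule $H(\rho_b,\tilde\rho_b)\le H(d_b,\tilde d_b)$.

Put $\sigma_b=\log\sup(\rho_b/\tilde\rho_b)$ and $\tilde\sigma_b=\log\sup(\tilde\rho_b/\rho_b)$. Both are nonnegative, because both metrics have diameter one. The sums $\sigma=\sum\beta_b\sigma_b$ and $\tilde\sigma=\sum\beta_b\tilde\sigma_b$ satisfy $\sigma+\tilde\sigma\le s$.

Fix $x\ne x'$ and let $\lambda=E_\rho(y_x-y_{x'})/\ell_a(x,x')\in[0,1]$. By Lemma 1(b),

$$\frac{\tilde d_a(x,x')}{d_a(x,x')}\ge\frac{1+\gamma_ae^{-\sigma}\lambda}{1+\gamma_a\lambda}\ge\frac{1+\gamma_ae^{-\sigma}}{1+\gamma_a}=e^{-\varphi_a(\sigma)}.$$

By symmetry, the same ratio is at most $e^{\varphi_a(\tilde\sigma)}$. This proves the second claim. Concavity gives $\varphi_a(\sigma)+\varphi_a(\tilde\sigma)\le2\varphi_a(s/2)$, which proves the first. ∎

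Since $\theta_a=w_a(1+\theta_a\beta_a)$ and $R=\sum_b\beta_bw_b$, we have the identity

$$\theta_a\sum_{b\ne a}\beta_bw_b=w_a\big[R+(R-1)\theta_a\beta_a\big].\tag{7}$$

**Lemma 3.** *Let $R\le1$ and $0<m\le\infty$. If $0\le z_b\le mw_b$ for all $b$, then*

$$\varphi_a\Big(\sum_{b\ne a}\beta_bz_b\Big)\le w_aG(m),\qquad\text{where}\quad\frac1{G(m)}=\frac1{Rm}+\frac1{2B}.$$

*Proof.* Let $\zeta(s)=(1-e^{-s})^{-1}-s^{-1}$. Then $\zeta(0+)=\frac12$ and $\zeta'(s)=s^{-2}-(2\sinh\frac s2)^{-2}>0$.

Write $\varphi=\varphi_a(s)\le s$. Taking reciprocals in $1-e^{-\varphi}=\theta_a(1-e^{-s})$ gives

$$\frac1\varphi=\frac1{\theta_as}+\frac{\zeta(s)}{\theta_a}-\zeta(\varphi)\ge\frac1{\theta_as}+\Big(\frac1{\theta_a}-1\Big)\zeta(s)\ge\frac1{\theta_as}+\frac1{2\gamma_a}.$$

Take $s=m\sum_{b\ne a}\beta_bw_b$. By (7), $\theta_as\le Rmw_a$. Multiply the inequality by $w_a$, and use $w_a/\gamma_a\ge1/B$ and the monotonicity of $\varphi_a$. The case $m=\infty$ follows by taking a limit. ∎

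## 2 Appendix: Proof of the Threshold Theorem

### Convergence

By Lemma 2 and induction over the updates, any two runs satisfy

$$H(d_a^{(n)},\tilde d_a^{(n)})\le2z_a^{(n)}.$$

This is the upper bound in (iii).

Let $R\le1$, so that $G(m)\le m$. If $z\le mw$ at the start of a sweep, Lemma 3 shows that this remains true throughout the sweep, and that $z\le G(m)w$ at its end. Starting from $m=\infty$, we obtain

$$z_a^{(n)}\le\frac{2Bw_a}{1+R^{-1}+\dots+R^{-(n-1)}}\longrightarrow0 .$$

The second estimate of Lemma 2 now shows that $\sup|\log(d_a^{(n)}/\tilde d_a^{(n)})|\to0$, uniformly over all pairs of runs. Apply this to a run and its shifts. It follows that $\log d_a^{(n)}$ is uniformly Cauchy.

The limit $d_a^*$ is a metric between $\ell_a$ and $(1+\gamma_a)\ell_a$. Updates are continuous by Lemma 2, so $d^*$ is a fixed point. Comparing any run with the constant run $d^*$ gives (5) and uniqueness. This proves (i).

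### A tensor that follows the scalar recursion

Let every axis be $\{+1,-1,*\}$ with uniform weights. For $1<c\le2$, define

$$Y(x_1,\dots,x_K)=\begin{cases}x_1\cdots x_K,&\text{if no coordinate is }*,\\ c,&\text{otherwise.}\end{cases}$$

Differences of slices vanish outside the block $\{\pm1\}^{K-1}$, which has mass $M=(2/3)^{K-1}$. On the block,

$$y_*-y_\pm=c\mp\prod_bx_b\ge0,\qquad y_+-y_-=2\prod_bx_b .$$

The second difference is a product of dipoles. Put $r_b=\rho_b(+,-)$. For arbitrary input metrics, Lemma 1(a,c) gives

$$d_a(*,\pm)=(1+\gamma_a)cM,\qquad\frac{d_a(+,-)}{d_a(*,\pm)}=\frac2c\Big(1-\theta_a+\theta_a\prod_{b\ne a}r_b^{\beta_b}\Big).\tag{8}$$

Take $c=2$. The ratio in (8) is at most one, so $d_a$ is an ultrametric and the ratio is the new $r_a$ under both rules. Thus $-\log r$ follows (4) exactly.

The equilateral metrics, with $r=1$, give a fixed point. The $H$-distance to it on axis $a$ is $-\log r_a$. Letting all initial $r_b$ tend to zero proves the lower bound in (iii).

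Suppose $R=1$. By (7) and $\varphi_a(s)\ge\theta_as-s^2/8$, there is a constant $C$ such that one update turns a bound $z\ge mw$ into $z\ge(m-Cm^2)w$. Start from $m=1/(2C)$. Each update increases $1/m$ by at most $2C$, so

$$z_a^{(n)}\ge\frac{w_a}{2C(1+Kn)}.$$

Together with the upper bound on $z^{(n)}$, this completes (iii).

### Two geometries above the threshold

Let $R>1$. The right side of (7) then exceeds $w_a$. So for small $s>0$ we have $\varphi_a(s\sum_{b\ne a}\beta_bw_b)>sw_a$ for all $a$. Put $\bar r_a=e^{-sw_a}<1$, and choose $c<2$ so close to $2$ that

$$\frac2c\Big(1-\theta_a+\theta_a\prod_{b\ne a}\bar r_b^{\beta_b}\Big)<\bar r_a\quad\text{for all }a.\tag{9}$$

Consider two disjoint convex sets of $K$-tuples of metrics:

$$U_1=\{d:\ d_a(+,-)\le\bar r_a\min_\pm d_a(*,\pm)\ \text{ for all }a\},$$

$$U_2=\{d:\ d_a(+,-)\ge\max_\pm d_a(*,\pm)\ \text{ for all }a\}.$$

Under both rules, $r_b\le\bar r_b$ on $U_1$ and $r_b=1$ on $U_2$. By (8), (9) and $2/c>1$, every update preserves each set. Moreover, the updated inequality holds with a uniform positive margin.

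Now perturb each entry of $Y$ by at most $\xi$. By Lemma 1(a), each updated distance changes by at most $2(1+\gamma_a)\xi$, whatever the input metrics. Both sets therefore remain invariant for small $\xi$.

Intersect each set with $\{\ell_a\le d_a\le(1+\gamma_a)\ell_a\text{ for all }a\}$, using the perturbed $\ell_a$. The intersection is compact, convex and invariant. It is nonempty because it contains the output of a sweep. The sweep is continuous by Lemma 2, so Brouwer's theorem gives a fixed point in each set. This proves (ii). ∎

## 3 Appendix: Proof of the Recovery Theorem

For the transport rule, Lemmas 1 and 2 and the convergence argument did not use finiteness of the axes. They give a unique $d^*$ with $\ell_a\le d_a^*\le(1+\gamma_a)\ell_a$. By (6) and smoothness, $d_a^*$ and $\rho_a=d_a^*/\operatorname{diam}d_a^*$ are comparable to the Euclidean metric. By the same comparison, admissible functions are bounded and $\beta$-Hölder, with a uniform constant. Below, $C$ denotes constants independent of the sample.

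**Step 1: integrals.** Fix an axis $a$, points $x\ne x'$ on it, and one channel of

$$g=\frac{y_x-y_{x'}}{|x-x'|}.$$

Since $Y$ is $C^2$ and the axes are convex, $g$ is bounded and Lipschitz, uniformly in $x$ and $x'$. Couple $\hat\mu$ with $\mu$ axis by axis. The two $L^1$ norms of $g$ then differ by at most $C\varepsilon$. In particular, the sampled slices are distinct for small $\varepsilon$, so $\hat d$ exists by Theorem 1. By Jensen's inequality, every admissible $\psi$ satisfies

$$\Big|\int\psi g\,d(\mu-\hat\mu)\Big|\le C\varepsilon^\beta.\tag{10}$$

Let $\hat E$ be the sample norm defined by the restrictions of the $\rho_b$. Admissible functions restrict to admissible functions, so $E(g)\le\hat E(g)+C\varepsilon^\beta$.

**Step 2: extension on one axis.** For the reverse inequality we must extend test functions while preserving their mixed differences. We do this with a linear operator on each axis.

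Fix an axis $b$. For a function $F$ on $X_b$ or $S_b$, let $|F|_\rho$ be the supremum of its absolute pairings with the atoms of that set. Let $\eta=\sqrt\varepsilon$, let $\pi:X_b\to S_b$ be a measurable nearest-point map, and let $\chi$ be a smooth probability density supported in the interior of $X_b$. Define

$$A_zx=(1-\eta)x+\eta z,\qquad\mathcal MF(x)=\int F(A_zx)\chi(z)\,dz,\qquad T_b\psi=\mathcal M(\psi\circ\pi).$$

We claim that

$$|T_b\psi|_\rho\le(1+C\varepsilon^{\beta/2})\,|\psi|_\rho.\tag{11}$$

Integrating the derivative of $Y$ along segments in $X_b$ gives

$$\|(y_{A_zx}-y_{A_zx'})-(y_x-y_{x'})\|_\infty\le C\eta|x-x'|.$$

By (2), $d_b^*(x,x')$ is a norm of $y_x-y_{x'}$, and that norm is at most $C\|\cdot\|_\infty$. With (6), it follows that $\rho_b(A_zx,A_zx')\le(1+C\eta)\rho_b(x,x')$. Hence $|\mathcal MF|_\rho\le(1+C\eta)|F|_\rho$.

Now let $|\psi|_\rho\le1$ on $S_b$. Take the McShane extension $\min_{x'\in S_b}[\psi(x')+2\rho_b(\cdot,x')^{\beta_b}]$ and truncate it to $[-1,1]$. This gives an extension $F$ with $|F|_\rho\le1$. The remainder $e=\psi\circ\pi-F$ satisfies $\|e\|_\infty\le C\varepsilon^{\beta_b}$.

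Changing variables and differentiating $\chi$ shows that $\mathcal Me$ has Lipschitz constant at most $C\|e\|_\infty/\eta$. Therefore

$$|\mathcal Me(x)-\mathcal Me(x')|\le C\varepsilon^{\beta_b}\min\Big(1,\frac{|x-x'|}\eta\Big)\le C\Big(\frac\varepsilon\eta\Big)^{\beta_b}\rho_b(x,x')^{\beta_b}.$$

Since $T_b\psi=\mathcal MF+\mathcal Me$, this proves (11).

**Step 3: extension on the product.** Let $\psi$ be admissible on the sample, and put $\Psi=(\bigotimes_{b\ne a}T_b)\psi$. By linearity, $T_b$ commutes with pairing against atoms on the other axes. Applying (11) one axis at a time shows that $\Psi/(1+C\varepsilon^{\beta/2})$ is admissible on the continuum.

At a sample point, $\Psi$ is an average of values of $\psi$ at points within distance $C\eta$. So $|\Psi-\psi|\le C\varepsilon^{\beta/2}$ on the sample. Using (10),

$$\int\psi g\,d\hat\mu\le\int\Psi g\,d\mu+C\varepsilon^{\beta/2}\le E(g)+C\varepsilon^{\beta/2}.$$

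Together with Step 1, this gives $|\hat E(g)-E(g)|\le C\varepsilon^{\beta/2}$.

The restricted metrics have diameter at least $1-C\varepsilon$. By the argument of Lemma 1(b), rescaling them to diameter one changes $\hat E$ by a factor $1+O(\varepsilon)$. Let $d_a'$ be the sample update computed from the restrictions of the $d_b^*$. By (6), we conclude that

$$\sup|\log(d_a'/d_a^*)|\le\xi:=C\varepsilon^{\beta/2}\quad\text{on }S_a.\tag{12}$$

**Step 4: the fixed points.** Put $z_a=\frac12H(\hat d_a,d_a^*|_{S_a})$ and $m=\max_az_a/w_a$. Both $\hat d_a$ and $d_a'$ are sample updates. Lemma 2 and (12) therefore give

$$z_a\le\varphi_a\Big(\sum_{b\ne a}\beta_bz_b\Big)+\xi .$$

If $m>0$, Lemma 3 yields $m\le G(m)+C\xi$.

For $R<1$ we have $G(m)\le Rm$, so $m\le C\xi/(1-R)$. For $R=1$ the inequality reads $m^2/(2B+m)\le C\xi$, so $m\le C\sqrt\xi$ for small $\xi$. Finally, the second estimate of Lemma 2 and (12) give

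$$\sup|\log(\hat d_a/d_a^*)|\le Cm+\xi,$$

which is the stated bound. ∎
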